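\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\ssec}{\subsection}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BG}{\mathbb G}
\newcommand{\BV}{\mathbb V}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\tLG}{\widetilde{LG}}

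\title[Sections of the determinant bundle]
{Reducibility of the space of sections of the determinant bundle
on the Witt vector affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhatt and Scholze constructed an ample line bundle on the Witt vector affine
Grassmannian of $SL_n$, and asked whether its global sections form a
topologically irreducible representation of the central extension of the
$p$-adic loop group.

We show that the answer is negative. For $SL_2$ and every $p$, the sections of
this line bundle, and of each of its positive powers, contain a proper non-zero
closed invariant subspace.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{}

Let $K$ be a complete discretely valued field of characteristic $0$, whose
residue field $k$ is perfect of characteristic $p$. The Witt vector affine
Grassmannian $\Gr$ of $G=SL_n$ parametrizes lattices of determinant $1$ in $K^n$.
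Improving on a theorem of Zhu \cite{Zhu}, Bhatt and Scholze \cite{BS} proved that
$\Gr$ is a union of perfections of projective varieties. They did so by
constructing an ample determinant line bundle $\CL$, on which a central
extension $\tLG$ of the loop group acts.

Thus, for every integer $\ell\geq 1$ we have a representation
$$\BV_\ell=H^0(\Gr,\CL^\ell)$$
of $\tLG$. It is an inverse limit of discrete $k$-vector spaces, and carries the
corresponding topology. For complex loop groups such spaces are topologically
irreducible, by the Borel--Weil theorem. In \cite[Sect.~10]{BS} it is asked
whether $\BV_1$ is topologically irreducible as well.

\ssec{}

We will prove that for $n=2$ the representation $\BV_\ell$ is topologically
reducible, for all $p$, $K$ and $\ell$. To our knowledge, the question had not
been decided in any case. We do not treat $n\geq 3$: the vanishing theorem on
which the proof rests is established here only for $SL_2$.

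For the field $k((t))$ much more is known. Reducible Weyl modules over affine
algebras in characteristic $p$ were found by De Concini, Kac and Kazhdan
\cite{DKK}, by Mathieu \cite{Ma2} and by Lai \cite{Lai}. After perfection
reducibility is even obvious, because the sections over the ordinary affine
Grassmannian form an invariant subspace. All of this depends on a structure of
ind-finite type preserved by the loop group, and in mixed characteristic no such
structure is at our disposal.

\ssec{}

We will obtain an invariant subspace as the image of an induced representation.
A finite-dimensional representation $W$ of the positive loop group gives an
equivariant vector bundle $\CW$ on $\Gr$, and an invariant functional on $W$
gives a map
$$H^0(\Gr,\CW\otimes\CL^\ell)\to \BV_\ell.$$
We must arrange that its image is neither zero nor dense.

Sect.~\ref{prelim} sets up the geometry, including a degeneration to $k((t))$.
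In Sect.~\ref{acyclic} we call $W$ acyclic if the higher cohomology of
$\CW\otimes\CL^\ell$ on Demazure varieties vanishes in an asymptotic sense. For
such $W$ the above map is non-zero, and if its image is dense, then the kernel of
the functional is again acyclic.

Acyclicity can be tested in equal characteristic, where we prove the necessary
vanishing theorem in Sect.~\ref{vanishing}. It is used in Sect.~\ref{module} to
construct an acyclic representation with two independent invariant functionals.

The main theorem is stated and proved in Sect.~\ref{final}. If $\BV_\ell$ were
irreducible, our induced representation would cover two copies of $\BV_\ell$. A
weighted count of sections shows that it has only the size of one copy.

\ssec{}

Several ingredients come from earlier work. Our induction is the coherent
analogue of the induction to pro-vector spaces of Gaitsgory and Kazhdan
\cite[Sect.~3]{GK}, and, as there, one has to work with the whole inverse system
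and not only with its limit. The representation of Sect.~\ref{module} consists
of twisted top forms on a Demazure surface; integration of such forms is also
what produces the Hecke operators at the critical level in \cite{BK}. A family
joining the two kinds of affine Grassmannians was used by Bando \cite{Ba}.
Asymptotic cohomology of line bundles was studied by K\"uronya \cite{Ku}. The use
of the Steinberg module in vanishing theorems is due to Andersen \cite{An} and
Haboush \cite{Ha}, and the last step of the proof is a version of the
Kac--Peterson computation of asymptotic dimensions \cite{KP}.

\section{Preliminaries} \label{prelim}

\ssec{}

From now on $G=SL_2$. Until Sect.~\ref{perfect field} the field $k$ is
algebraically closed. Let $O\subset K$ be the ring of integers and $\varpi$ a
uniformizer. For a perfect $k$-algebra $R$ put $W_O(R)=W(R)\otimes_{W(k)}O$, and
$$L^+G(R)=G(W_O(R)),\qquad LG(R)=G(W_O(R)[1/\varpi]),\qquad \Gr=LG/L^+G.$$

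We will use the following results of \cite[Sects.~6--10]{BS}. (An $O$-lattice is
in particular a $W(k)$-lattice, so ramification of $K$ makes no difference.)

\begin{itemize}
\item[(i)] The points of $\Gr$ contained in a fixed lattice $\Lambda$ form the
perfection of a projective variety, on which $\CL$ is ample.
\item[(ii)] For a family of lattices $M\subset\Lambda$, a filtration of
$\Lambda/M$ whose quotients are line bundles $Q_i$ identifies $\CL$ with
$\bigotimes Q_i$, up to a constant line.
\item[(iii)] The action of $LG$ on $\Gr$ lifts to an action on $\CL$ of a central
extension $\tLG$.
\item[(iv)] Pull-back along the perfection of a proper surjective map with
connected geometric fibers preserves the space of sections of a vector bundle.
\end{itemize}

Representations of $L^+G$ will always be algebraic and finite-dimensional. For
such a representation $W$ let $\CW=LG\times^{L^+G}W$, and set
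$$\Gamma(W)=H^0(\Gr,\CW\otimes\CL^\ell).$$
This is a functor to topological vector spaces with an action of $\tLG$, and
$\Gamma(k)=\BV_\ell$.

\ssec{} \label{family}

Let $B=\Spec k[\lambda^{1/p^\infty}]$. For a perfect algebra $R$ over
$k[\lambda^{1/p^\infty}]$ set
$$\mathsf A(R)=W_O(R)[[t]]/(\varpi-[\lambda]t).$$
This ring is $t$-torsion free and $t$-adically complete, and $\mathsf A(R)/t=R$.
It equals $W_O(R)$ if $\lambda=1$, and $R[[t]]$ if $\lambda=0$.

A lattice over $R$ is a finitely generated projective $\mathsf A(R)$-submodule
$M\subset \mathsf A(R)[1/t]^2$ with $M[1/t]=\mathsf A(R)[1/t]^2$. The sublattices
$M'\subset M$, for which $M/M'$ is a line bundle over $R$, are parametrized by
the perfection of $\BP(M/tM)$. Here and below $\BP$ classifies quotients.

The perfect torus $T=\BG_m\times\BG_m$ acts on these objects. The first factor is
the diagonal torus of $G$ in the standard basis $e_1,e_2$, embedded by
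Teichm\"uller lifts. The second acts by $t\mapsto [z]t$,
$\lambda\mapsto z^{-1}\lambda$; it is simply transitive on $B-\{0\}$.

\ssec{}

Consider the standard chain of lattices $\Lambda_{2j}=t^j\mathsf A^2$,
$\Lambda_{2j+1}=t^j(t\mathsf A\oplus\mathsf A)$. For $m\geq 0$ let $\cD_m$ be the
perfect $B$-scheme of chains
$$\Lambda_{-m}=M_0\supset M_1\supset\dots\supset M_m,$$
in which each $Q_i=M_{i-1}/M_i$ is a line bundle. It is a tower of perfect
$\BP^1$-bundles. We write $\CL=Q_1\otimes\dots\otimes Q_m$. The lattice $M_m$ has
determinant $1$.

Let $D_m$ be the fiber at $\lambda=1$, and let $Y_m\subset \Gr$ be the locus of
lattices contained in $\Lambda_{-m}$. The $Y_m$ increase and exhaust $\Gr$, and
$Y_0$ is the base point. The map $D_m\to Y_m$, $M_\bullet\mapsto M_m$, is
surjective and generically bijective, so $\CL$ is nef and big on $D_m$. Its fibers
are connected, by induction on $m$: given $M_m$, the lattice $M_1$ is either
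determined or arbitrary. Therefore,
\begin{equation} \label{sections}
H^0(Y_m,\CW\otimes\CL^\ell)=H^0(D_m,\CW\otimes\CL^\ell).
\end{equation}

Put $M_{-1}=\Lambda_{-m-1}$. For $1\leq i\leq m$, multiplication by $t$ gives a
map $z_i:Q_{i-1}\to Q_i$, which vanishes where $M_i=tM_{i-2}$. Then
$$\sigma=\prod_{i=1}^m z_i^{m+1-i}$$
is a section of $\CL$. Let $\partial\subset D_m$ be its zero locus and $\CI$ the
radical ideal of $\partial$. The image of $\partial$ in $Y_m$ is $Y_{m-1}$.

Let $I^+\subset L^+G$ be the pro-unipotent radical of the stabilizer of the
standard chain. It fixes $\sigma$. It acts transitively on $D_m-\partial$, which
is the set of paths without backtracking in the Bruhat--Tits tree that continue a
given edge by $m$ steps.

\ssec{} \label{models}

Let $F$ denote the absolute Frobenius. Throughout, $q=p^r$.

For each $m$ we fix a $T$-equivariant smooth projective model $\CX$ of $\cD_m$
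over some $\Spec k[\lambda^{1/p^c}]$. We take it to be a tower of $\BP^1$-bundles,
each of which is the projectivization of a descent of some Frobenius root of
$M_i/tM_i$. Such a model is built by induction, since an equivariant bundle on a
perfection descends to a finite level. Let $X_0$ and $X_1$ be the fibers of $\CX$
at $\lambda=0$ and $\lambda=1$.

Let $X$ be one of $\CX,X_0,X_1$, and $\CG$ a vector bundle on its perfection.
For $r\gg0$ the bundle $F^{r*}\CG$ descends to a bundle $\CG_r$ on $X$, with
$\CG_{r+1}=F^*\CG_r$. Maps, filtrations and $T$-equivariant structures descend in
the same way, and
$$H^i(X_{\rm perf},\CG)=\varinjlim_r H^i(X,\CG_r).$$

On $X_0$ and $X_1$ all our bundles will be filtered by line bundles, because the
stabilizer of the pair $M_{m-1}\supset M_m$ is connected and pro-solvable. We
recall the standard estimate: for a coherent sheaf $\CF$ with support of
dimension $d$ on a projective variety, and line bundles $H_1,\dots,H_u$,
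\begin{equation} \label{estimate}
h^i(\CF\otimes H_1^{a_1}\otimes\dots\otimes H_u^{a_u})
=O\big((1+\textstyle\sum|a_j|)^d\big).
\end{equation}

\begin{lem} \label{Frobenius kernel}
Let $X$ be $X_0$ or $X_1$, and let $\CG$ be filtered by line bundles. The kernel
of $H^i(X,\CG_r)\to H^i(X_{\rm perf},\CG)$ has dimension $O(q^{m-1})$.
\end{lem}

\begin{proof}
Frobenius splits at the generic point. Hence there are an effective divisor $Z$
and a map $\phi:F_*\CO\to\CO(Z)$ with $\phi(1)=1$. It sends
$F_*\CO(2Z)\subset F_*\CO(pZ)$ to $\CO(2Z)$. By iterating $\phi$, we see that
$\CO\to\CO(2Z)$ factors through $F^j_*\CO$ for every $j$.

Thus the kernel in question dies in $H^i(X,\CG_r(2Z))$. Its dimension is at most
$h^{i-1}(\CG_r(2Z)|_{2Z})$, and we apply \eqref{estimate}.
\end{proof}

\section{Acyclic representations} \label{acyclic}

In this section $\lambda=1$ and $\ell$ is fixed.

\begin{defn}
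A representation $W$ of $L^+G$ is acyclic if for all $m$ and all $i>0$
$$h^i\big(X_1,(\CW\otimes\CL^\ell)_r\big)=o(q^m)\quad\text{as } r\to\infty.$$
\end{defn}

The trivial representation is acyclic, since the higher cohomology of the $j$-th
power of a nef line bundle on an $m$-dimensional projective variety has dimension
$O(j^{m-1})$, see \cite[VI.2.15]{Ko}.

The next lemma uses the open $I^+$-orbit to turn asymptotic vanishing into actual
vanishing.

\begin{lem} \label{key}
If $W$ is acyclic, then $H^i(D_m,\CW\otimes\CL^\ell\otimes\CI)=0$ for $i>0$.
\end{lem}

\begin{proof}
Put $\CG=\CW\otimes\CL^\ell$. All exponents below lie in $\BZ[1/p]$. Since $D_m$
is perfect, $\CI$ is the union of the ideals $\sigma^\eta\CL^{-\eta}$ for
$0<\eta\leq1$. So, given $c\in H^i(D_m,\CG\otimes\CL^{-\eta})$, we have to find
$0<\epsilon<\eta$ such that $\sigma^{\eta-\epsilon}c=0$ in
$H^i(D_m,\CG\otimes\CL^{-\epsilon})$.

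The action of $I^+$ on cohomology is algebraic, so $c$ lies in a
finite-dimensional invariant subspace $U$. For $r\gg0$ a basis of $U$ comes from
$H^i(X_1,(\CG\otimes\CL^{-\eta})_r)$. Multiplication by these classes gives a
linear map
$$H^0\big(X_1,(\CL^{\eta-\epsilon})_r\big)\to
H^i\big(X_1,(\CG\otimes\CL^{-\epsilon})_r\big)^{\oplus\dim U}.$$
As $\CL$ is big, the source has dimension at least $c_1(\eta-\epsilon)^mq^m$ for
$r\gg0$.

To bound the target, fix $r_0$ for which $\sigma^{p^{r_0}}$ defines a divisor $Z$
on $X_1$. Then
$(\CG\otimes\CL^{-\epsilon})_r=\CG_r(-\epsilon p^{r-r_0}Z)$. Subtracting one copy
of $Z$ at a time and using \eqref{estimate}, we obtain
$$h^i\big((\CG\otimes\CL^{-\epsilon})_r\big)\leq h^i(\CG_r)+c_2\epsilon q^m
=(c_2\epsilon+o(1))q^m.$$
The constants $c_1,c_2>0$ do not depend on $\epsilon$. Hence, for $\epsilon$
small, the annihilator of $U$ in $H^0(D_m,\CL^{\eta-\epsilon})$ is non-zero.

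This annihilator is stable under the pro-unipotent group $I^+$, so it contains a
non-zero invariant section. Since $I^+$ has a dense orbit, every invariant section
is proportional to $\sigma^{\eta-\epsilon}$.
\end{proof}

\begin{cor} \label{extension}
If $W$ is acyclic, the maps $\Gamma(W)\to H^0(Y_m,\CW\otimes\CL^\ell)$ are
surjective for all $m\geq 0$.
\end{cor}

\begin{proof}
It is enough to extend a section from $Y_{m-1}$ to $Y_m$. Pull it back to
$\partial$, extend it to $D_m$ by Lemma \ref{key}, and descend it to $Y_m$ by
\eqref{sections}. The result restricts to the given section, because
$\partial\to Y_{m-1}$ is surjective and $Y_{m-1}$ is reduced.
\end{proof}

\begin{prop} \label{kernel}
Let $W$ be acyclic and let $\tau:W\to k$ be a non-zero invariant functional. Then
$\Gamma(\tau):\Gamma(W)\to\BV_\ell$ is non-zero. If its image is dense, then
$W'=\ker(\tau)$ is acyclic.
\end{prop}

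\begin{proof}
The first assertion follows from Corollary \ref{extension} with $m=0$.

Write $\CG=\CW\otimes\CL^\ell$ and $\CG'=\CW'\otimes\CL^\ell$, and consider
$0\to\CG'\to\CG\to\CL^\ell\to0$. Since $W$ and $k$ are acyclic, the required
estimate for $h^i(\CG'_r)$ holds when $i\geq2$. For $i=1$ it remains to bound the
image of the boundary map
$$H^0(X_1,(\CL^\ell)_r)\to H^1(X_1,\CG'_r).$$
By density and Corollary \ref{extension} for the trivial representation, the map
$H^0(D_m,\CG)\to H^0(D_m,\CL^\ell)$ is surjective. So the image of the boundary
map dies in $H^1(D_m,\CG')$, and has dimension $O(q^{m-1})$ by
Lemma \ref{Frobenius kernel}.
\end{proof}

\section{A vanishing theorem in equal characteristic} \label{vanishing}

\ssec{}

In this section we work with the usual central extension of $SL_2(k((t)))$, and
nothing is perfected. Let $I\subset P_0,P_1$ be the Iwahori subgroup and the two
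maximal parahorics, where $P_1$ is the stabilizer of the standard lattice.

Let $\xi_0,\xi_1$ be the fundamental characters of $I$, so that $\xi_0$
corresponds to $\CL$ and $\xi_{1-i}$ is a character of $P_i$. Put
$\chi_i=\xi_i/\xi_{1-i}$. Each $P_i$ has $SL_2$ as a quotient, and $\chi_i$
corresponds to the $SL_2$-equivariant bundle $\CO(1)$ on $P_i/I=\BP^1$. Let
$\Ind_i=R\Gamma(P_i/I,\cdot)$ be the derived induction. Modules are
finite-dimensional, and $N^{(r)}$ denotes the $r$-th Frobenius twist of $N$.

For a reduced word $w$ let $X_w$ be the Bott--Samelson variety. For a bounded
complex $N$ of $I$-modules set
$$a_m(N)=\sup\{j\,|\,H^j(X_w,N)\neq0\text{ for some }w\text{ of length }\leq m\},
\qquad a(N)=\sup_m a_m(N).$$
If $N$ is a module, $a_m(N)\leq m$. For a distinguished triangle
$N'\to N\to N''$ we have
\begin{gather*}
a_m(N)\leq\max(a_m(N'),a_m(N'')),\qquad a_m(N'')\leq\max(a_m(N),a_m(N')-1),\\
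a_m(N')\leq\max(a_m(N),a_m(N'')+1).
\end{gather*}
Further, $H^\bullet(X_w,\Ind_iN)$ equals $H^\bullet(X_w,N)$ if $w$ ends with
$s_i$, and $H^\bullet(X_{ws_i},N)$ otherwise. Hence
\begin{equation} \label{ind}
a_m(\Ind_iN)\leq a_{m+1}(N).
\end{equation}
Finally, dominant line bundles have no higher cohomology on $X_w$
(see \cite{Ma1}, \cite{Fa}):
\begin{equation} \label{Kempf}
a(\xi_0^x\xi_1^y)\leq0\quad\text{for } x,y\geq0.
\end{equation}

\ssec{}

Let $\nabla(j)=H^0(\BP^1,\CO(j))$ and $\Delta(j)=\nabla(j)^*$, and let $L(j)$ be the
simple $SL_2$-module of highest weight $j$. We will use the following standard
facts, see \cite{Ja}. If all weights of an $SL_2$-module are $<(j+1)q$, its
composition factors have the form $L(u)\otimes L(j')^{(r)}$ with $u<q$ and
$j'\leq j$. The module $\nabla(j)\otimes\nabla(j')$ is filtered by modules
$\nabla(y)$ with $y\leq j+j'$. For $St=\nabla(q-1)\simeq\Delta(q-1)$ we have
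$F^r_*\CO(q-1)=St\otimes\CO$, and so
\begin{equation} \label{AH}
St\otimes(\Ind_iN)^{(r)}\simeq\Ind_i(\chi_i^{q-1}\otimes N^{(r)}).
\end{equation}

\begin{lem} \label{recursion}
Fix $i$, $m$, $r$, an integer $j$ and a real number $c$. Let $N$ and $U$ be
$I$-modules, and put $N_j=\Ind_i(\chi_i^j\otimes N)$. Suppose that
$$a_m\big(\Ind_i(\chi_i^x\otimes N^{(r)})\otimes U\big)\leq c+h$$
for all integers $h\geq0$ and $q(j-h)\leq x\leq q(j+h+2)-2$. Then
$$a_m(R\otimes N_j^{(r)}\otimes U)\leq c$$
for every $SL_2$-module $R$ with weights $<q$. If $N$ is trivial and $j\geq0$,
the hypothesis is needed only for $x\geq0$.
\end{lem}

\begin{proof}
We prove by descending induction on $h\geq0$ that
$$a_m(R\otimes N_{j'}^{(r)}\otimes U)\leq c+h$$
for all such $R$ and all $j'$ with $|j'-j|\leq h$. This holds for large $h$, as
the left-hand side is at most $m+1$.

For the induction step we may take $R=L(u)$. Put $R'=St\otimes\nabla(q-1-u)$.
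Multiplication
$$H^1(\CO(-q-1))\otimes H^0(\CO(q-1-u))\to H^1(\CO(-u-2))=\Delta(u)$$
is surjective, so we obtain a surjection $R'\to R$. Let $R''$ be its kernel.

By \eqref{AH}, the complex $R'\otimes N_{j'}^{(r)}$ is a successive extension of
complexes $\Ind_i(\chi_i^x\otimes N^{(r)})$ with $qj'\leq x\leq q(j'+2)-2$. So
the bound $c+h$ holds with $R'$ in place of $R$.

The composition factors of $R''$ are of the form $L(u')$ or
$L(u')\otimes\nabla(1)^{(r)}$ with $u'<q$, and $\nabla(1)\otimes N_{j'}$ is an
extension of $N_{j'+1}$ by $N_{j'-1}$. By induction, the bound $c+h+1$ holds with
$R''$ in place of $R$. These two bounds give the required one.

If $N$ is trivial, then $N_{-1}=0$, and the induction stays within $j'\geq0$.
\end{proof}

\ssec{}

Assume that $\ell\geq8$. Fix $r$, and put $n=\ell q$ and $\chi=\chi_0$. Regarding an
$SL_2$-module $M$ as a $P_0$-module, set
$$b_m(M)=a_m\big(M\otimes(\xi_1^n\oplus\chi\xi_1^n)\big),\qquad b(M)=\sup_m b_m(M).$$
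For $y\geq1$ we have exact sequences of $I$-modules, where $\nabla(-1)=0$:
\begin{equation} \label{sequences}
0\to\nabla(y-2)\to\nabla(y-1)\otimes\chi\to\chi^y\to0,\qquad
0\to\chi^{-y}\to\Delta(y)\to\Delta(y-1)\otimes\chi\to0.
\end{equation}
They show that for $y\geq0$
\begin{align}
a_m(M\otimes\chi^y\xi_1^n)&\leq\max_{0\leq y'\leq y}b_m(M\otimes\nabla(y')),
\label{plus}\\
a_m(M\otimes\chi^{-y}\xi_1^n)&\leq1+\max_{0\leq y'\leq y}b_m(M\otimes\Delta(y')).
\label{minus}
\end{align}

\begin{lem} \label{amplitude}
Let $M$ have weights $<(j+1)q$, where $j\geq0$. Then

\noindent{\em (1)} $b(M)\leq j/2$.

\noindent{\em (2)} $b(M\otimes\nabla(\ell-2)^{(r)})\leq j$.
\end{lem}

\begin{proof}
Let $\delta_m\geq0$ be the least number such that $b_m(M)\leq \delta_m+j/2$ for
all $j$ and $M$ as in the lemma. Clearly, $\delta_m\leq m$.

For $x\geq0$, by \eqref{ind} and the first sequence in \eqref{sequences},
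$$b_m(\nabla(x))\leq\max_{0\leq x'\leq x+1}a_{m+1}(\chi^{x'}\xi_1^n).$$
The terms with $x'\leq n$ are $\leq0$ by \eqref{Kempf}. For $x'>n$ we use the
diagram automorphism, which takes $\chi^{x'}\xi_1^n$ to $\chi^{n-x'}\xi_1^n$, and
then \eqref{minus}. We find that for an integer $z$ and $0\leq x\leq qz-2$,
\begin{equation} \label{good}
b_m(\nabla(x))\leq
\begin{cases}
0&\text{if } z\leq\ell,\\
1+\delta_{m+1}+(z-\ell-1)/2&\text{if } z>\ell.
\end{cases}
\end{equation}
Put $\delta'=\max(0,\delta_{m+1}-2)$. For $z=j+h+2$ the right-hand side is at most
$\delta'+j/2+h$, since $\ell\geq8$. By Lemma \ref{recursion},
$$b_m(L(u)\otimes\nabla(j)^{(r)})\leq \delta'+j/2\qquad\text{for } u<q.$$
The quotient of $L(u)\otimes\nabla(j)^{(r)}$ by $L(u)\otimes L(j)^{(r)}$ has weights
$<(j-1)q$, and vanishes for $j\leq1$. By induction on $j$ we obtain
$b_m(M)\leq \delta'+j/2$ for all $M$ with weights $<(j+1)q$.

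Thus $\delta_m\leq\max(0,\delta_{m+1}-2)$. If some $\delta_m$ were positive, we
would have $2h\leq \delta_{m+h}\leq m+h$ for all $h$, which is absurd. This
proves (1).

Now \eqref{good} gives $b(\nabla(x))\leq\max(0,z-\ell)$. Applying
Lemma \ref{recursion} again, we obtain
$$b(L(u)\otimes\nabla(y)^{(r)})\leq\max(0,y+2-\ell)\qquad\text{for } u<q,\ y\geq 0.$$
Hence $b\big(L(u)\otimes\nabla(j)^{(r)}\otimes\nabla(\ell-2)^{(r)}\big)\leq j$, and
(2) follows by the same induction on $j$.
\end{proof}

\ssec{} \label{two steps}

Choose an integer $e$ with $p^e\geq3$, and set
$$A=\Ind_0(\chi_0^{-2}\xi_0^\ell)=\nabla(\ell-2)\otimes\xi_1^\ell,\qquad
A'=\Ind_1(\chi_1^{-2}\otimes A^{(e)}).$$
Note that $\chi_i^{-2}$ corresponds to the canonical bundle of $P_i/I$.

\begin{prop} \label{main vanishing}
We have $H^i(X_w,A'^{(r)})=0$ for all reduced words $w$, all $r\geq0$ and
all $i>0$.
\end{prop}

\begin{proof}
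Apply Lemma \ref{amplitude}(2), \eqref{plus} and \eqref{minus} with $r+e$ in place
of $r$. Since $\chi_1=\chi_0^{-1}$, we obtain for $y\geq0$
$$a(\chi_1^{-y}\otimes A^{(r+e)})\leq\lfloor y/qp^e\rfloor,\qquad
a(\chi_1^{y}\otimes A^{(r+e)})\leq1+\lfloor y/qp^e\rfloor.$$

We use Lemma \ref{recursion} for $P_1$, with $N=A^{(e)}$, $U=k$, $j=-2$ and $c=0$.
By \eqref{ind}, it suffices to check that $a(\chi_1^x\otimes A^{(r+e)})\leq h$
whenever $-q(h+2)\leq x\leq qh-2$. If $x\leq0$, we have the bound
$\lfloor(h+2)/3\rfloor\leq h$. If $x>0$, then $h\geq1$, and we have the bound
$1+\lfloor h/3\rfloor\leq h$.
\end{proof}

\section{A representation with two invariant functionals} \label{module}

\ssec{} \label{construction}

We return to the family of Sect.~\ref{family}, and assume that
\begin{equation} \label{level}
\ell\geq8,\qquad \ell>p,\qquad p\,|\,\ell.
\end{equation}

The sublattices $M_1\subset M_0=\mathsf A^2$ of colength one form
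$\BP^1_{\rm perf}\times B$. On this scheme we have the bundle $\CV=M_1/tM_1$ and
an exact sequence
\begin{equation} \label{V}
0\to Q_1\to\CV\to Q_1^{-1}\to0,
\end{equation}
whose first map is multiplication by $t$. It is equivariant for the group
$SL_2(\mathsf A/t^2)$ over $B$. It is also $T$-equivariant, once the first term is
twisted by the weight of $t$.

Let $C_e$ be the projective line with homogeneous coordinates
$e_1^{1/p^e},e_2^{1/p^e}$. Our perfect groups act on $C_e\times B$, and
$\BP^1_{\rm perf}=\varprojlim C_e$. Hence, for $e$ large, \eqref{V} descends to
$C_e\times B$ together with its equivariant structure, with $Q_1=\CO(p^e)$.
Enlarging $e$, we may assume that $p^e\geq3$, and that at $\lambda=0$ the descended
bundle is equivariantly the pull-back of the usual bundle $M_1/tM_1$ on $C_0$.

Let $S=\BP(\CV)\to C_e\times B$, with tautological quotient $Q_2$. This is a family
of smooth projective surfaces. Define
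$$E=H^0\big(S,\omega_{S/B}\otimes(Q_1\otimes Q_2)^\ell\big).$$
The direct image of this line bundle on $C_e\times B$ is
$\omega_{C_e}\otimes Q_1^\ell\otimes\det\CV\otimes\Sym^{\ell-2}\CV$. By \eqref{V},
it has a filtration with quotients
\begin{equation} \label{pieces}
\omega_{C_e}\otimes Q_1^{2i}=\CO(2ip^e-2),\qquad 1\leq i\leq\ell-1.
\end{equation}
Therefore $E$ is free of finite rank over $B$, and its formation commutes with base
change. It carries compatible actions of $SL_2(\mathsf A)$ and $T$. Twisting it by
the lattice $M_m$, we obtain a $T$-equivariant vector bundle $\CE$ on each $\cD_m$.
Let $E_0$ and $E_1$ be the fibers of $E$ at $\lambda=0$ and $\lambda=1$.

\begin{prop} \label{E acyclic}
For $i>0$ we have $h^i((\CE\otimes\CL^\ell)_r)=o(q^m)$ on both $X_0$ and $X_1$. In
particular, the representation $E_1$ of $L^+G$ is acyclic.
\end{prop}

\begin{proof}
The perfection of $X_0$ is that of $X_w$, where $w$ is the reduced word of length
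$m$ ending with $s_0$. At $\lambda=0$, the direct image along $\BP(\CV)$ in the
definition of $\CE\otimes\CL^\ell$ is the bundle associated with the module $A$ of
Sect.~\ref{two steps}. The $e$-th Frobenius twist identifies $C_e$ with $P_1/I$,
and the pull-back of $A$ to $C_e$ with $A^{(e)}$. Thus $F^{e*}(\CE\otimes\CL^\ell)$
is the bundle associated with $A'$.

By Proposition \ref{main vanishing}, $\CE\otimes\CL^\ell$ has no higher cohomology
on the perfection of $X_0$. The estimate on $X_0$ now follows from
Lemma \ref{Frobenius kernel}. All fibers of $\CX$ over $\lambda\neq0$ are permuted
by $T$, so the estimate on $X_1$ follows by semi-continuity.
\end{proof}

\begin{prop} \label{functionals}
There are two linearly independent $L^+G$-invariant functionals $\tau_1,\tau_2$
on $E_1$.
\end{prop}

\begin{proof}
Let $S_1$ be the fiber of $S$ at $\lambda=1$, and put $\CN=(Q_1\otimes Q_2)^{-1}$.
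By Serre duality, $E_1^*=H^2(S_1,\CN^\ell)$.

The quotient $\CV\to Q_1^{-1}$ defines an invariant section $Z\subset S_1$ of
$S_1\to C_e$. We have $\CO(Z)=Q_2\otimes Q_1^{-1}$, and $\CN|_Z$ is equivariantly
trivial. The bundle $\CO_Z(Z)=Q_1^{-2}$ is the pull-back of $\omega_{C_0}$. Recall
that Frobenius pull-back is injective on $H^1$ of line bundles on $\BP^1$. So the
generator of $H^1(C_0,\omega_{C_0})$ gives a non-zero invariant class
$\kappa\in H^1(Z,\CO_Z(Z))$. For any $j$ we can regard $\kappa$ as a class
$$\kappa_j\in H^1\big(S_1,\CN^j(Z)/\CN^j\big).$$

Consider the space $H=H^1\big(S_1,\CN^\ell(pZ)/\CN^\ell\big)$. It contains two
invariant classes: the image of $\kappa_\ell$, and $F^*\kappa_{\ell/p}$. The first
is non-zero, since $H^0(Z,\CO_Z(jZ))=0$ for $j>0$. Under
$H\to H^1(Z,\CO_Z(pZ))$ the first goes to $0$, and the second to $F^*\kappa\neq0$.
Hence they are linearly independent.

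It remains to see that the boundary map $H\to H^2(S_1,\CN^\ell)$ is injective. The
line bundle
$$\CN^\ell(pZ)=Q_2^{p-\ell}\otimes Q_1^{-p-\ell}$$
has zero direct image on $C_e$, as $\ell>p$. By \eqref{V}, its first derived direct
image is filtered by bundles $Q_1^j$ with $j\leq(\ell-p-2)-p-\ell<0$. Therefore
$H^1(S_1,\CN^\ell(pZ))=0$, as required.
\end{proof}

\section{Reducibility} \label{final}

We can now state the main result.

\begin{thm} \label{main}
Let $G=SL_2$. For every integer $\ell\geq1$ the space $\BV_\ell=H^0(\Gr,\CL^\ell)$
contains a closed $\tLG$-invariant subspace different from $0$ and $\BV_\ell$.

More precisely, if $\ell$ satisfies \eqref{level}, the closure of the image of one
of the two maps
$$\Gamma(\tau_1):\Gamma(E_1)\to\BV_\ell,\qquad
\Gamma(\tau_2):\Gamma(\ker\tau_1)\to\BV_\ell$$
is such a subspace.
\end{thm}

\ssec{Proof of Theorem \ref{main}}

Since $\Gr$ is perfect, $f\mapsto f^p$ is a semi-linear homeomorphism
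$\BV_\ell\to\BV_{p\ell}$, commuting with $\tLG$. So we may assume \eqref{level}.

Suppose that neither closure is a proper non-zero subspace. By Propositions
\ref{E acyclic} and \ref{kernel}, the first map is non-zero, so it has dense image
and $\ker\tau_1$ is acyclic. Applying Proposition \ref{kernel} to the second map, we
find in the same way that
$$E''=\ker\tau_1\cap\ker\tau_2$$
is acyclic. In the rest of the proof we derive a contradiction from this.

\ssec{}

Using the second factor of $T$, we extend $\tau_1,\tau_2$ to invariant functionals
on $E$ over $B-\{0\}$. Choose an integer $d_0>0$ such that $\lambda^{d_0}\tau_1$ and
$\lambda^{d_0}\tau_2$ are regular on $B$. For every $m$ they define a map of bundles
on $\cD_m$
\begin{equation} \label{map}
\CE\otimes\CL^\ell\to\CL^\ell\oplus\CL^\ell.
\end{equation}

Let $\deg$ be the linear form on the weights of $T$ given by
$$\deg e_1=\tfrac14,\qquad\deg e_2=-\tfrac14,\qquad\deg t=1,\qquad\deg\lambda=-1.$$
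The map \eqref{map} has degree $-d_0$, and $d_0$ does not depend on $m$.

Fix an even $m=2n$ and a real $s>0$. Let $W$ be either $E$ or the trivial
representation $\mathbf 1$, and put
$$H_r(W)=H^0\big(\CX,(\CW\otimes\CL^\ell)_r\big).$$
This is a finitely generated graded torsion-free module over
$k[\lambda^{1/p^c}]$, so it has a basis $\mathcal B_r(W)$ of weight vectors. Define
$$v(W)=\lim_{r\to\infty}q^{-m}\sum_{f\in\mathcal B_r(W)}\exp(-s\deg(f)/q).$$

The fiber of $H_r(W)$ at $\lambda=0$ embeds in the space of sections on $X_0$. Its
codimension is $o(q^m)$, because the Euler characteristic is constant and the higher
cohomology on $X_0$ and $X_1$ has dimension $o(q^m)$. Moreover, all weights of the
cohomology on $X_0$ are $O(q)$, as one sees by filtering by line bundles and pushing
down the tower. Hence the limit can be computed from the equivariant Euler
characteristic on $X_0$. We will do this in Sect.~\ref{localization}, and see in
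particular that it exists.

\begin{lem} \label{inequality}
If $E''$ is acyclic, then $v(E)\geq2\exp(-sd_0)\,v(\mathbf 1)$.
\end{lem}

\begin{proof}
Consider the map $H_r(E)\to H_r(\mathbf 1)^{\oplus2}$ induced by \eqref{map}. At
$\lambda=1$ its cokernel embeds in $H^1(X_1,(\CE''\otimes\CL^\ell)_r)$, which has
dimension $o(q^m)$. Choose a non-zero minor of maximal size in the matrix of this
map, and a non-zero term in the expansion of that minor.

This term matches all but $o(q^m)$ of the basis vectors $g$ of the target with
distinct basis vectors $f$ of the source, in such a way that the corresponding
matrix entries are non-zero. The map has degree $-qd_0$, and its entries are
polynomials in a variable of negative degree. So $\deg f\leq\deg g+qd_0$ for each
matched pair. Summing over the pairs gives the inequality.
\end{proof}

\ssec{} \label{localization}

The $T$-fixed points of $X_0$ are the chains of lattices spanned by vectors
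$t^{i_1}e_1$, $t^{i_2}e_2$. To such a lattice we attach the difference of the degrees
of these two vectors, $y=\frac12+i_1-i_2$. A fixed point is then a walk of $m$ steps
$\pm1$, starting at $y=\frac12$.

The step $y\to y\pm1$ contributes a cotangent weight of degree $\mp y$, multiplied by
a power of $p$ which depends only on the model and on the number of the step. Give
this step the factor $\mp1/y$, and let $\gamma(u,u')$ be the sum of the products of
these factors over all walks with $u$ steps up and $u'$ steps down. With
$y=\frac12+u-u'$ we have
$$\gamma(u,u')=-\frac{\gamma(u-1,u')}{y-1}+\frac{\gamma(u,u'-1)}{y+1},$$
and by induction
\begin{equation} \label{gamma}
\gamma(u,u')=(-1)^u\binom{u+u'}{u}\,y\prod_{j=-u'}^{u}\big(\tfrac12+j\big)^{-1}.
\end{equation}

Let $u=n+i$ and $u'=n-i$. Then $M_m$ is spanned by $t^ie_1$ and $t^{-i}e_2$, which
have degrees $\pm y/2$, where $y=\frac12+2i$. The fiber of $\CL$ has degree $y^2/4$,
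up to a constant depending only on $n$.

Let $(c,d)$ run through the weights of $T$ on the fiber of $W$ at $\lambda=0$, with
multiplicities, normalized so that $e_1$ has weight $(1,0)$ and $t$ has weight
$(0,1)$. The degrees of the fiber of $\CW$ at our fixed point are the numbers
$cy/2+d$. The fixed point formula, in the limit $r\to\infty$, gives
$$v(W)=C\sum_{|i|\leq n}\gamma(n+i,n-i)
\sum_{(c,d)}\exp\big(-s(\ell y^2/4+cy/2+d)\big),$$
where $C>0$ does not depend on $W$.

By \eqref{gamma}, $\gamma(n,n)>0$ and
$\gamma(n+i,n-i)=2y\,\rho_{n,i}\,\gamma(n,n)$, where $0<\rho_{n,i}\leq1$, and
$\rho_{n,i}\to1$ as $n\to\infty$ for fixed $i$. Put
$$\theta_c(s)=\sum_{y\in\frac12+2\BZ}y\exp\big(-s(\ell y^2/4+cy/2)\big).$$
Letting $n\to\infty$ in Lemma \ref{inequality}, we obtain by dominated convergence
\begin{equation} \label{theta}
\sum_{(c,d)}\exp(-sd)\,\theta_c(s)\geq2\exp(-sd_0)\,\theta_0(s)
\qquad\text{for all } s>0,
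\end{equation}
where the sum is over the weights of $E_0$.

\ssec{}

Now we let $s\to0$. Write $\mathbf i=\sqrt{-1}$. By the Poisson summation formula,
$$\theta_c(s)=-2\sqrt\pi\,(s\ell)^{-3/2}\sum_{\nu\in\BZ}
\mathbf i^\nu\beta_\nu\exp(\beta_\nu^2/s\ell),\qquad
\beta_\nu=\frac{sc}2+\pi\mathbf i\nu.$$
The term $\nu=0$ is odd in $c$, and the terms $\nu=\pm1$ dominate the remaining ones.
Therefore
$$\tfrac12\big(\theta_c(s)+\theta_{-c}(s)\big)
=4\pi^{3/2}(s\ell)^{-3/2}\exp(-\pi^2/s\ell)\big(\cos(\pi c/\ell)+o(1)\big).$$
At $\lambda=0$ the Weyl group of $SL_2$ commutes with the second factor of $T$, so the
weights of $E_0$ are symmetric under $(c,d)\mapsto(-c,d)$. Hence \eqref{theta} implies
\begin{equation} \label{two}
\sum_{(c,d)}\cos(\pi c/\ell)\geq2.
\end{equation}

On the other hand, the left-hand side can be read off from \eqref{pieces}. Put
$\epsilon=p^{-e}$ and $\alpha=\pi/\ell$. The coordinates on $C_e$ have weights
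$\pm\epsilon$, so $H^0(C_e,\CO(2ip^e-2))$ contributes
$\sin((2i-\epsilon)\alpha)/\sin(\epsilon\alpha)$. Since
$\sum_{i=0}^{\ell-1}\sin((2i-\epsilon)\alpha)=0$, we obtain
$$\sum_{(c,d)}\cos(\pi c/\ell)
=\sum_{i=1}^{\ell-1}\frac{\sin((2i-\epsilon)\alpha)}{\sin(\epsilon\alpha)}=1.$$
This contradicts \eqref{two}, and Theorem \ref{main} is proved. \qed

\ssec{} \label{perfect field}

The theorem holds over any perfect residue field $k$. Indeed, $E_1$, $\tau_1$ and
$\tau_2$ are defined over $k$. The proof shows that over $\overline k$ one of the two
maps in the theorem has the following properties: its source is the limit of a
surjective system of spaces of sections on the $Y_m$, the map is non-zero on $Y_0$, and
it is not surjective on some $Y_m$. These properties descend to $k$ by flat base
change, as does the surjectivity of the system defining $\BV_\ell$. Together they say
that the closure of the image is proper and non-zero.

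\end{document}
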